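\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title[Spectra of hyperbolic composition operators]{Spectra of hyperbolic composition operators on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\varphi$ be a hyperbolic Schur-Agler map of the ball with dilatation coefficient $\alpha$. We prove that on every space $H^2_{m,\beta}$, $\beta\geq1$, the spectrum of $C_\varphi$ is the whole disk of radius $\alpha^{-\beta/2}$, unless $\varphi$ is a skew product over an automorphism of a slice. In the remaining case we reduce the spectrum to a disk and finite jets along the slice. In one variable, the spectrum is thus a disk for every hyperbolic map other than an automorphism. On the Hardy and Bergman spaces a similar alternative holds without the Schur-Agler hypothesis.
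\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A holomorphic self-map $\varphi$ of the unit ball $\B^m\subset\C^m$ acts on functions by $C_\varphi f=f\circ\varphi$. We study this operator on the space $H^2_{m,\beta}$ with reproducing kernel $(1-\langle z,w\rangle)^{-\beta}$, where $\beta\geq1$ is real. The values $\beta=1,m,m+1$ give the Drury-Arveson, Hardy and Bergman spaces. We assume that $\varphi$ is \emph{hyperbolic}: it has no fixed point in $\B^m$, and its dilatation coefficient $\alpha$ at the Denjoy-Wolff point is less than $1$.

On the Hardy space of the disk, Cowen \cite{Co} showed that the spectral radius is $\alpha^{-1/2}$ and that the spectrum is invariant under rotations. For maps other than automorphisms, the spectrum is known to be a disk under additional hypotheses, for example when $\varphi$ continues analytically across the circle \cite{Ka,Co,Ho} or is essentially linear fractional \cite{Bo}. To our knowledge the general case has remained open; see \cite[Chapter 7]{CM} and \cite{GM} for related results and conjectures.

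On the ball, Jury \cite{J1} proved that the spectral radius is $\alpha^{-\beta/2}$ for linear fractional maps. He conjectured the same for the whole Schur-Agler class and proved this in \cite{J2}. The spectra of hyperbolic linear fractional composition operators on the Hardy space are described by Jiang and Chen \cite{JC} and by Bayart and Charpentier \cite{BC}, who also transfer some results to more general maps. These spectra need not be disks: they can be unions of disjoint annuli.

Our purpose is to pass from the radius to the spectrum for all hyperbolic Schur-Agler maps, all $m$ and all $\beta\geq1$, with no assumption of univalence or boundary regularity. The main result, Theorem~\ref{T:main}, says that
\[
\Sp(C_\varphi)=\{\lambda:|\lambda|\leq\alpha^{-\beta/2}\}
\]
unless $\varphi$ is \emph{split}, a rigid geometric condition defined below. It also describes the spectrum in the split case. When $m=1$ only automorphisms are split, so the one-variable problem is settled. Theorem~\ref{T:general} treats arbitrary bounded hyperbolic composition operators on the Hardy and Bergman spaces.

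The rest of this section defines split maps. In Section~\ref{S:gap} we associate a family of functionals to a gap in the spectrum. In Section~\ref{S:rank} we prove, by means of division estimates, that each functional is supported on a finite set. In Section~\ref{S:spectra} we assemble these sets into an invariant slice and deduce the theorems. We end with an example showing that the radius formula fails outside the Schur-Agler class.

\subsection{Split maps}
Write $H_\beta=H^2_{m,\beta}$, with norm $\|\cdot\|_\beta$ and kernel functions $K_y$. Put $\rho(z)=1-|z|^2$ and $d\nu=\rho^{-m-1}dV$. In terms of homogeneous expansions, $\|f\|_\beta^2$ is comparable to $\sum(n+1)^{1-\beta}\|f_n\|_1^2$, so these spaces form a complex interpolation scale. For $\beta>m$ it is a multiple of $\int|f|^2\rho^\beta d\nu$. Let $\gamma_y$ be the involutive automorphism exchanging $0$ and $y$. Then $U_yf=(f\circ\gamma_y)K_y/\|K_y\|$ is a unitary involution of $H_\beta$. A \emph{slice} is a nonempty intersection of $\B^m$ with a complex affine subspace. We write $\varphi_n$ for the $n$th iterate and $\dist$ for the Kobayashi distance.

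The \emph{Schur-Agler class} $\mathcal S_m$ consists of the self-maps for which
\[
k^\varphi(z,w)=\frac{1-\langle\varphi(z),\varphi(w)\rangle}{1-\langle z,w\rangle}
\]
is a positive kernel. It is closed under composition, and contains all linear fractional maps and, when $m=1$, all self-maps \cite{J1}. The coordinates of $\varphi\in\mathcal S_m$ are contractive multipliers of $H_1$, and composition with $\varphi$ does not increase the norm of a multiplier of $H_1$. A multiplier of $H_1$ multiplies each $H_\beta$ with no larger norm. We use the following two results.

\begin{thm}[Jury \cite{J1,J2}]\label{T:jury}
If $\varphi\in\mathcal S_m$ is hyperbolic, then $C_\varphi$ is bounded on $H_\beta$ and has spectral radius $\alpha^{-\beta/2}$.
\end{thm}

For nonintegral $\beta$ one interpolates the estimate $\|C_{\varphi_n}\|\leq C\|K_{\varphi_n(0)}\|$ of \cite{J1}.

\begin{thm}[Arosio \cite{Ar}]\label{T:model}
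For every hyperbolic self-map $\varphi$ there are an integer $1\leq k\leq m$, a hyperbolic automorphism $\tau$ of $\B^k$ with dilatation coefficient $\alpha$, and a holomorphic map $\sigma:\B^m\to\B^k$ such that $\sigma\circ\varphi=\tau\circ\sigma$, $\bigcup_n\tau^{-n}\sigma(\B^m)=\B^k$, and
\begin{equation}\label{E:dist}
\lim_{n\to\infty}\dist(\varphi_n(x),\varphi_n(y))=\dist(\sigma(x),\sigma(y)).
\end{equation}
\end{thm}

\begin{defn}
The integer $k$ is the \emph{type} of $\varphi$. We call $\varphi$ \emph{split} if it maps some $k$-dimensional slice $W$ biholomorphically onto itself.
\end{defn}

A map of type $m$ is split only if it is an automorphism. If $\varphi$ is split, then $\sigma|_W$ is an isometry by (\ref{E:dist}), and hence a biholomorphism onto $\B^k$. Write $z=(z',z'')\in\C^k\times\C^{m-k}$.

\begin{lem}\label{L:split}
Let $\varphi\in\mathcal S_m$ be hyperbolic. Then $k^\sigma$ is positive. If $\sigma$ maps a slice $W$ biholomorphically onto $\B^k$, then $W$ is the only such slice and $\varphi$ is split. After changing coordinates by automorphisms, $W=\{z''=0\}$ and
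\begin{equation}\label{E:normal}
\sigma(z)=z',\qquad\varphi(z)=(\tau(z'),\varphi''(z)),\qquad\varphi''(z',0)=0.
\end{equation}
\end{lem}
\begin{proof}
Assume $\sigma(0)=0$. A subsequence of $\gamma_{\varphi_n(0)}\circ\varphi_n$ converges to some $\tilde\sigma\in\mathcal S_m$, and $|\tilde\sigma|=|\sigma|$ by (\ref{E:dist}). Polarization gives $k^\sigma=k^{\tilde\sigma}$.

Now arrange that $W=\{z''=0\}$ and $\sigma(z',0)=z'$. The positive kernel $k^\sigma$ equals $1$ on $W\times W$, so its kernel functions at points of $W$ coincide. Thus $k^\sigma(z,w)=k^\sigma(z,0)=1$ for $w\in W$, which gives $\sigma(z)=z'$. By the maximum principle, a holomorphic graph over $\B^k$ contained in $\B^m$ equals $W$. This proves the remaining assertions.
\end{proof}

\section{Gaps in the spectrum}\label{S:gap}
From now on $\varphi$ is hyperbolic, $H=H_\beta$ and $T=C_\varphi$. We work in either of two settings:
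\begin{itemize}
\item[(S)] $\varphi\in\mathcal S_m$, $\beta\geq1$, and $\M$ is the multiplier algebra of $H_1$;
\item[(B)] $\beta=m$ or $\beta\geq m+1$, $T$ is bounded, and $\M=H^\infty(\B^m)$.
\end{itemize}
The first lemma follows Cowen's argument in the disk.

\begin{lem}\label{L:circular}
The spectrum of $T$ is invariant under rotations.
\end{lem}
\begin{proof}
In suitable Siegel coordinates, $\tau$ multiplies the first coordinate by $1/\alpha$. The corresponding coordinate $\vartheta$ of $\sigma$ has positive real part and satisfies $\vartheta\circ\varphi=\vartheta/\alpha$. For real $t$, the function $\vartheta^{it}$ is a bounded analytic function of an element of the unit ball of $\M$, so it lies in $\M$. Multiplication by it is a similarity between $T$ and $\alpha^{-it}T$.
\end{proof}

Until the end of the proof of Theorem~\ref{T:gap}, we assume that \emph{the circle $|\lambda|=r$ misses $\Sp(T)$, where $0<r<r(T)$.} Let $P\neq0$ be the Riesz projection for the part of the spectrum outside this circle. Put $M_+=PH$, $M_-=\ker P$ and $S=(T|_{M_+})^{-1}P$. There are $0<a<r<b\leq\|T\|$ with
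\[
\|T^n(I-P)\|\leq Ca^n,\qquad\|S^n\|\leq Cb^{-n}.
\]
Set $\eta=a/b<1$ and $A=\|T\|/b$. The estimates imply
\begin{equation}\label{E:Mpm}
\begin{split}
M_-&=\{u:\|T^nu\|=O(r^n)\},\\
M_+&=\{u:u=T^nu_n\text{ for some }u_n\text{ with }\|u_n\|=O(r^{-n})\}.
\end{split}
\end{equation}
Hence $\M M_-\subset M_-$. Since $\sigma=(\tau^{-n}\circ\sigma)\circ\varphi_n$, the coordinates $\sigma_j$ also multiply $M_+$ into itself, so they commute with $P$.

For $x\in\B^m$ define
\[
\ell_x(u)=(Pu)(x).
\]
This functional annihilates $M_-$ and each $(\sigma_j-\sigma_j(x))H$. It satisfies $\ell_{\varphi(x)}=\ell_x\circ T$ and $\ell_x=\ell_{\varphi_n(x)}\circ S^n$.

\begin{lem}\label{L:basic}
Let $x\in\B^m$, $N\geq1$ and $\Phi=\gamma_{\varphi_N(x)}\circ\varphi_N$. The following hold with constants independent of $x$ and $N$.
\begin{itemize}
\item[(i)] $|\ell_x(\Phi_ju)|\leq C\eta^N\|K_x\|\|u\|$ for $u\in H$ and each coordinate $\Phi_j$.
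\item[(ii)] For each $d\geq1$ there is a subspace $Y_N\subset H$ of codimension at most $R_d=\binom{m+d-1}{m}$ such that for $u\in Y_N$
\[
Pu=\sum_{|\mu|=d}\Phi^\mu h_\mu,\qquad\|h_\mu\|\leq C_dA^N\|u\|.
\]
\end{itemize}
\end{lem}
\begin{proof}
Put $y=\varphi_N(x)$ and let $g$ be the $j$th coordinate of $\gamma_y$. Then $\Phi_ju\equiv T^N(gS^Nu)$ modulo $M_-$, and the last function vanishes at $x$. Therefore
\[
\ell_x(\Phi_ju)=-\bigl(T^N(I-P)(gS^Nu)\bigr)(x),
\]
which gives (i).

A function $f$ vanishing to order $d$ at $0$ can be written as $\sum_{|\mu|=d}z^\mu f_\mu$ with $\|f_\mu\|\leq C_d\|f\|$. Indeed, $\sum M_{z_j}M_{z_j}^*$ acts on homogeneous polynomials of degree $n\geq1$ by $n/(n+\beta-1)$. Conjugating by $U_y$ gives the same statement at $y$, with $\gamma_y^\mu$ in place of $z^\mu$. Let $Y_N$ consist of those $u$ for which $S^Nu$ vanishes to order $d$ at $y$. Decomposing $S^Nu$ and applying $T^N$ gives (ii).
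\end{proof}

Let $V\subset\B^m$ be the common zero set of $M_-$. We do not yet know that it is nonempty.

\begin{lem}\label{L:V}
The map $\varphi$ is a bijection of $V$, and the inverse of $\varphi_n|_V$ extends to a holomorphic map $\B^m\to\C^m$. Each connected component of $V$ is biholomorphic to a ball or is a point.
\end{lem}
\begin{proof}
Since $TM_-\subset M_-$, we have $\varphi(V)\subset V$. Since $(S^nz_j)\circ\varphi_n=Pz_j$ agrees with $z_j$ on $V$, the map $(S^nz_1,\dots,S^nz_m)$ is a left inverse of $\varphi_n|_V$.

Let $y\in V$, and let $E$ be the space of bounded functionals annihilating $M_-$ and each $(Tz_j-y_j)H$. It contains $\ell(u)=(Su)(y)$, because $H=M_-+TH$ and $\ell(Tu)=u(y)$. If $\ell'\in E$, then $\ell'\circ T$ is a multiple of evaluation at $y$, so $\ell'=\ell'\circ TS$ is a multiple of $\ell$. Now $E$ is invariant under $\ell'\mapsto\ell'(z_j\,\cdot)$, and $\ell(1)=\ell(T1)=1$. Thus $\ell$ is evaluation at a point, which lies in $\B^m$ because $\ell$ is bounded. This point belongs to $V$ and is mapped to $y$. So $\varphi(V)=V$, and the backward orbit $y_{-n}$ of $y$ in $V$ satisfies $\|K_{y_{-n}}\|\leq Cb^{-n}\|K_y\|$.

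We now rescale as in the construction of pre-models in \cite{Ar}. Let $V_0$ be the component containing $y$. By Montel's theorem, along a subsequence,
\[
\varphi_n\circ\gamma_{y_{-n}}\to\psi\ \text{ on }\B^m,\qquad\gamma_{y_{-n}}\circ(\varphi_n|_V)^{-1}\to\chi\ \text{ on }V_0.
\]
Both limits take values in $\B^m$, since $\psi(0)=y$ and $\chi(y)=0$. Also $\psi\circ\chi$ is the identity of $V_0$. For $f\in M_-$ and fixed $z$,
\[
|f(\varphi_n(\gamma_{y_{-n}}(z)))|\leq C_za^n\|f\|\|K_{y_{-n}}\|\to0,
\]
so $\psi(\B^m)\subset V_0$. Hence $\chi\circ\psi$ is a holomorphic retraction of $\B^m$. Its range is a slice \cite[Theorem 8.2.3]{Ru}, and $\chi$ maps $V_0$ biholomorphically onto that slice.
\end{proof}

\section{Division and finite rank}\label{S:rank}
This section proves the following theorem.

\begin{thm}\label{T:rank}
There is an integer $R$ such that, for every $x\in\B^m$, the bilinear form $(p,q)\mapsto\ell_x(pq)$ on polynomials has rank at most $R$.
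\end{thm}

By Lemma~\ref{L:basic}, $\ell_x$ nearly annihilates multiples of the $\Phi_j$, and $Pu$ is a sum of such multiples for $u\in Y_N$. However, the coefficients may be as large as $A^N$. The next two lemmas use the high order $d$ to reduce their size. The first rests on Skoda's theorem \cite{Sk}. In the Hardy space we combine Skoda's method with Wolff's integration by parts, an idea of Andersson \cite{An1}.

\begin{lem}\label{L:skoda}
Let $\gamma=m$ or $\gamma\geq m+1$, and put $c=2m+4$. Suppose that $\Phi$ is a nonconstant holomorphic self-map of $\B^m$ and $f=\sum_{|\mu|=d}\Phi^\mu h_\mu$, where $d\geq c$, $\|f\|_\gamma\leq1$, $\|h_\mu\|_\gamma\leq L$ and $L\geq1$. Then $f=\sum\Phi_jw_j$ with $\|w_j\|_\gamma\leq C_dL^{c/d}$.
\end{lem}
\begin{proof}
If $\gamma\geq m+1$, then $-(\gamma-m-1)\log\rho$ is plurisubharmonic. Skoda's theorem gives a solution with
\[
\int|w|^2|\Phi|^{-4(m-1)}\rho^\gamma d\nu\leq2\int|f|^2|\Phi|^{-4m+2}\rho^\gamma d\nu.
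\]
Splitting the last integral at $|\Phi|=L^{-1/d}$ gives the bound.

Let $\gamma=m$. By dilation and weak compactness, we may assume that the data are holomorphic near the closed ball. Put $g=(\delta,\Phi)$ with $0<\delta<1$, and give the bundle $\{v\in\C^{m+1}:g\cdot v=0\}$ the metric $|v|^2|g|^{-2m-2}$. For a $(0,1)$-form $\xi$ with values in this bundle, put $b(\xi)=\sum_i\partial_ig\cdot\xi_i$. By Skoda's inequality, the curvature term is at least $|b(\xi)|^2/(m|g|^2)$ times the weight.

Apply the twisted Bochner-Kodaira inequality \cite{MV} with twisting factor $t(\rho)=\rho+s(1-e^{-\rho/s})$ and auxiliary function $-t'^2/t''$, where $s>0$. For smooth $\xi$ in the domain of $\dbar^*$ it gives
\begin{equation}\label{E:BK}
\int\rho\Bigl(|\overline\nabla\xi|^2+\frac{|b(\xi)|^2}{m|g|^2}\Bigr)\leq5s\int e^{\rho/s}|\dbar^*\xi|^2+\int t(\rho)|\dbar\xi|^2,
\end{equation}
all integrals being taken against $|g|^{-2m-2}dV$.

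Let $v=f\bar g/|g|^2$. The inner product of $\xi$ with $\dbar v$ is $\int G\,dV$, where $G=\bar f\,b(\xi)|g|^{-2m-4}$. Integration by parts gives
\[
\int G\,dV=\int\rho\,\Bigl(m+1+\sum\bar z_i\dbar_i\Bigr)G\,dV.
\]
By Cauchy-Schwarz, $|\int G\,dV|^2$ is at most $CJ$ times the left side of (\ref{E:BK}), where
\[
J=\int\rho\,(|\nabla f|^2+|f|^2+|f|^2|\nabla\Phi|^2)|g|^{-2m-6}dV.
\]
H\"ormander's duality argument now gives a holomorphic $w$ with $g\cdot w=f$ and $\int|w-v|^2s^{-1}e^{-\rho/s}dV\leq CJ$. Letting $s\to0$ gives a solution with
\[
\|w\|_m^2\leq CJ+C\int_{\partial\B^m}|f|^2|g|^{-2}.
\]
For $h\in H_m$ we have $\int\rho(|\nabla h|^2+|h|^2|\nabla\Phi|^2)dV\leq C\|h\|_m^2$, by the Littlewood-Paley inequality for $h$ and $h\Phi$. Use this for $f$ where $|\Phi|\geq L^{-1/d}$, and for the $h_\mu$ elsewhere. It follows that $\|w\|_m\leq C_dL^{(m+4)/d}$. Finally let $\delta\to0$.
\end{proof}

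Below the Hardy space we divide only approximately, and with a small loss of smoothness.

\begin{lem}\label{L:division}
Let $1\leq\beta<\beta'$. There are constants $C,\kappa$, depending only on $m,\beta,\beta'$, with the following property. If $\Phi\in\mathcal S_m$, $\|f\|_\beta\leq1$, $|f|\leq L|\Phi|^d\rho^{-\beta/2}$ and $0<\epsilon<1/2$, then
\[
f=\sum\Phi_jw_j+e,\qquad\|w_j\|_{\beta'}\leq C\epsilon^{-\kappa},\quad\|e\|_{\beta'}\leq C(\epsilon+L\epsilon^{d-\kappa}).
\]
\end{lem}
\begin{proof}
Put $D_tf(z)=f(tz)$, $\omega=1+\log(1/\rho)$ and $Q(z,\zeta)=\rho(\zeta)/|1-\langle z,\zeta\rangle|$, so that $Q\leq2$. We use the estimates of \cite[Proposition 1.4.10]{Ru}, in particular $\int Q(z,\zeta)^pd\nu(\zeta)\leq C\omega(z)$ for $p>m$.

\emph{Step 1: a majorant for $f$.} Choose positive integers $l,M$ with $\beta+2l>m$ and $2M>\beta+l+m$. Using Pochhammer symbols, let $g=\sum_n\frac{(2M+l)_n}{(2M)_n}f_n$. Then $\|g\|_{\beta+2l}\leq C$, and the reproducing formula for $g$ in $H_{2M+l}$ gives
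\[
f(z)=c\int\rho(\zeta)^lg(\zeta)a_\zeta(z)^2d\nu(\zeta),\qquad a_\zeta(z)=\Bigl(\frac{\rho(\zeta)}{1-\langle z,\zeta\rangle}\Bigr)^M.
\]
Define a holomorphic map $F:\B^m\to L^2(\nu)$ by $F(z)(\zeta)=\rho(\zeta)^lg(\zeta)a_\zeta(z)$, and write $|F(z)|$ for its norm. Then
\begin{equation}\label{E:major}
|f|\leq C\omega|F|,\quad|F|\leq C\rho^{-\beta/2},\quad|F(\xi)|\leq CQ(z,\xi)^{-M}|F(z)|.
\end{equation}
The first inequality is Cauchy-Schwarz. The second follows from $Q^{2M}\leq C(\rho(\zeta)/\rho(z))^\beta$, and the third from the triangle inequality for $|1-\langle z,\zeta\rangle|^{1/2}$. Moreover,
\[
\|D_ta_\zeta\|_1^2\leq C\rho(\zeta)^{2M}\rho(t\zeta)^{1-2M}\leq C\rho(\zeta)^\beta(1-t)^{1-\beta},
\]
so in $H_1\otimes L^2(\nu)$ we have
\begin{equation}\label{E:Fnorm}
\|D_tF\|_1\leq C(1-t)^{(1-\beta)/2}.
\end{equation}

\emph{Step 2: division with pointwise bounds.} Fix an integer $q\geq2$ with $2q+1>\max(m,\beta')$. Let $\chi$ be a smooth cutoff function of $\Phi/\epsilon$, equal to $1$ where $|\Phi|\leq\epsilon/2$ and to $0$ where $|\Phi|\geq\epsilon$. Put $\psi_i=(1-\chi)\bar\Phi_i/|\Phi|^2$, so that $\chi+\psi\cdot\Phi=1$. Let $\Omega$ be the Bergman K\"ahler form, and define Hefer forms
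\[
h_i=\sum_j\Bigl(\int_0^1\partial_j\Phi_i(\zeta+s(z-\zeta))\,ds\Bigr)d\zeta_j.
\]
For large $M'$, Berndtsson's division formula \cite{Be} (see also \cite{An2}) reads
\begin{multline*}
f(z)=\sum_{j=0}^mc_j\int f(\zeta)\bigl(\chi(\zeta)+\psi(\zeta)\cdot\Phi(z)\bigr)^{m+q-j}\\
\times\Bigl(\frac{\rho(\zeta)}{1-\langle z,\zeta\rangle}\Bigr)^{M'-j}\Bigl(\sum_i\dbar\psi_i\wedge h_i\Bigr)^j\wedge\Omega^{m-j},
\end{multline*}
where the $c_j$ depend only on $m,q,M'$.

We measure forms in the Bergman metric at $\zeta$. The Schwarz lemma gives $|\dbar\psi_i|\leq C\epsilon^{-2}$. A unit vector $X$ at $\zeta$ has Euclidean length at most $C\rho(\zeta)^{1/2}$ and satisfies $|\langle X,\zeta\rangle|\leq C\rho(\zeta)$. So its Bergman length at $\xi=\zeta+s(z-\zeta)$ is at most $C|1-\langle z,\zeta\rangle|/\rho(\xi)$. Since $\rho(\xi)\geq\rho(\zeta)(s\rho(z)+1-s)$, integration in $s$ gives $|h_i|\leq C\omega(z)/Q(z,\zeta)$.

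Expand the powers of $\chi+\psi\cdot\Phi(z)$. Terms without a factor $\chi$ have degree at least $q$ in $\Phi(z)$. The others involve $f$ only where $|\Phi|\leq\epsilon$. Using (\ref{E:major}) and $\omega(\zeta)\leq C\omega(z)/Q(z,\zeta)$, and taking $M'$ large, we obtain holomorphic functions $u_\mu,e_0$ with
\begin{equation}\label{E:pointwise}
\begin{gathered}
f=\sum_{|\mu|=q}\Phi^\mu u_\mu+e_0,\\
|u_\mu|\leq C\epsilon^{-C}\omega^{m+2}|F|,\qquad|e_0|\leq CL\epsilon^{d-C}\rho^{-C}.
\end{gathered}
\end{equation}

\emph{Step 3: dilation.} Let $\mathcal R$ be the radial derivative. By the Leibniz rule and induction, $\mathcal R^j\Phi_i$ multiplies $H_\gamma$ into $H_{\gamma+2j}$ for every $\gamma\geq1$, with norm bounded independently of $\Phi$. Dilations are averages of rotations, so they do not increase multiplier norms. Since $I-D_s=\int_s^1D_v\mathcal R\,dv/v$, we obtain the multiplier estimate
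\begin{equation}\label{E:mult}
\|(I-D_s)^j\Phi_i\|_{H_\gamma\to H_{\gamma+2j}}\leq C(1-s)^j,\qquad\tfrac12\leq s<1.
\end{equation}

Let $t=1-\delta\geq1/2$, and let $u$ be one of the $u_\mu$. Suppose that $\sqrt t\leq s<1$ and that $G$ multiplies $H_1$ into $H_{2q+1}$ with norm at most $C(1-s)^q$. We have $(D_sG)(D_tu)=D_s(G\,D_{t/s}u)$, and the norm of $H_{2q+1}$ is an $L^2$ norm. So (\ref{E:pointwise}) and (\ref{E:Fnorm}) give
\begin{equation}\label{E:scale}
\begin{split}
\|(D_sG)(D_tu)\|_{\beta'}&\leq C(1-s)^{(\beta'-2q-1)/2}\|G\,D_{t/s}u\|_{2q+1}\\
&\leq C\epsilon^{-C}|\log\delta|^{m+2}(1-s)^{(\beta'-1)/2}\delta^{(1-\beta)/2}.
\end{split}
\end{equation}

Write $D_t\Phi=\Phi-E'-E''$, where $E'=(I-D_t)^q\Phi$. Then $E''=D_tp(D_t)(I-D_t)\Phi$ for a polynomial $p$ depending only on $q$. By (\ref{E:mult}), each product $(E'')^\mu$ with $|\mu|=q$ has the form $D_sG$ above, with $s=\sqrt t$. Also,
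\[
E'=\sum_{i\geq1}\bigl((I-D_{s_i}^2)^q-(I-D_{s_i})^q\bigr)\Phi,\qquad s_i=t^{2^{-i}}.
\]
The $i$th operator here is a polynomial in $D_{s_i}$ divisible by $D_{s_i}(I-D_{s_i})^q$. So the $i$th term has the same form, with $s=s_i$. As $\beta'>1$, we may sum (\ref{E:scale}) to get
\[
\|(E'')^\mu D_tu\|_{\beta'}+\|E_j'D_tu\|_{\beta'}\leq C\epsilon^{-C}|\log\delta|^{m+2}\delta^{(\beta'-\beta)/2}.
\]

Now $(D_t\Phi)^\mu=\sum\Phi_jg_j+\sum E_j'g_j'+(-E'')^\mu$, where $g_j,g_j'$ have bounded multiplier norms. Insert this into
\[
f=(f-D_tf)+D_te_0+\sum_\mu(D_t\Phi)^\mu D_tu_\mu.
\]
The terms containing $\Phi_jg_j$ define $w_j$, and the rest define $e$. By (\ref{E:major}) and (\ref{E:pointwise}), $\|w_j\|_{\beta'}\leq C(\epsilon\delta)^{-C}$ and $\|D_te_0\|_{\beta'}\leq CL\epsilon^d(\epsilon\delta)^{-C}$. Finally, $\|f-D_tf\|_{\beta'}\leq C\delta^{\min(1,(\beta'-\beta)/2)}$. Taking $\delta$ to be a sufficiently large fixed power of $\epsilon$ completes the proof.
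\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rank}]
Fix $x$ with $\ell_x\neq0$. It suffices to find subspaces $Y_N\subset H$ of codimension at most $R$, with $R$ independent of $x$, such that for every polynomial $p$
\begin{equation}\label{E:goal}
\sup\{|\ell_x(pu)|:u\in Y_N,\ \|u\|\leq1\}\to0.
\end{equation}
Indeed, any $(R+1)$-dimensional space of polynomials then contains unit vectors of every $Y_N$, and a limit of such vectors lies in the kernel of the form. Note that $\ell_x(pu)=\ell_x(pPu)$.

\emph{Setting} (B). Take $Y_N$ from Lemma~\ref{L:basic}(ii). By Lemmas~\ref{L:skoda} and~\ref{L:basic}(i), the supremum in (\ref{E:goal}) is $O(\eta^NA^{cN/d})$. Choose $d$ with $\eta A^{c/d}<1$.

\emph{Setting} (S) \emph{with $\beta>1$.} The operator $T$ is bounded on $H_1$ and $H_{\beta+1}$. By Shneiberg's theorem \cite{Sh}, invertibility at an interior point of a complex interpolation scale persists in a neighborhood whose size is controlled by the norms of the operator and its inverse. So the circle $|\lambda|=r$ also misses the spectrum on $H_{\beta'}$ for some $\beta'>\beta$. By (\ref{E:Mpm}), the new Riesz projection extends $P$. Hence $\ell_x$ is bounded on $H_{\beta'}$, and Lemma~\ref{L:basic}(i) holds there with some $\eta'<1$.

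Take the same $Y_N$, and apply Lemma~\ref{L:division} to $Pu$ with $\epsilon=\epsilon_0^N$. The supremum in (\ref{E:goal}) is at most a constant times
\[
(\eta'\epsilon_0^{-\kappa})^N+\epsilon_0^N+(A\epsilon_0^{d-\kappa})^N.
\]
Choose $\epsilon_0<1$ close to $1$, and then $d$ large.

\emph{Setting} (S) \emph{with $\beta=1$.} At this endpoint we use instead the abundance of multipliers in $M_-$. We will approximate $\ell_y$, for $y=\varphi_n(x)$, by a residue functional. Put $N=Bn$. The parameters are chosen in this order, all independently of $x$ and $n$: first $\theta>0$ small, then the integer $B$ large, then $d$ large. We write $X\lesssim Y$ if $X\leq Ce^{C_m\theta n}Y$, where $C_m$ depends only on $m$ and $C$ is independent of $n$.

Move $y$ to the origin by setting
\[
\tilde P=U_yPU_y,\quad\tilde M=U_yM_-,\quad\tilde\ell(u)=(\tilde Pu)(0),\quad\Psi=\gamma_{\varphi_N(y)}\circ\varphi_N\circ\gamma_y.
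\]
Put $\epsilon_n=a^n/\|K_y\|$. Lemma~\ref{L:basic}(i) and the bound on $T^n(I-P)$ give
\begin{equation}\label{E:tilde}
|\tilde\ell(\Psi_ju)|\leq C\eta^N\|u\|,\qquad|\tilde\ell(u)-u(0)|\leq C\epsilon_n\|u\|.
\end{equation}
Since $\ell_x=\ell_y\circ S^n\neq0$, we have $C^{-1}b^n\leq\|K_y\|\leq C\|T\|^n$. So $\epsilon_n\leq C\eta^n$, and $\eta^N\leq C\epsilon_n$ for large $B$.

We first construct $m$ multipliers which nearly annihilate $\tilde\ell$ and have isolated common zeros near $0$. Apply Lemma~\ref{L:basic}(ii) at $y$, followed by Lemma~\ref{L:skoda} with $\gamma=m+1$. For large $d$ we get polynomials $q_j$ in the single variable $z_j$, of norm $1$ and degree at most $R_d$, with
\[
\tilde Pq_j=\sum_i\Psi_iw_{ij},\qquad\|w_{ij}\|_{m+1}\leq Ce^{\theta n}.
\]
By compactness, there are $c_0>0$, depending only on $m$ and $d$, and radii $s_j\in[\frac1{8m},\frac1{4m}]$ such that $|q_j|\geq4c_0$ on $|z_j|=s_j$.

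Every element of $H_1$ has the form $g/(1-h)$, where $\|g\|_\M$ is at most its norm, $\|h\|_\M\leq1$ and $h(0)=0$ \cite{AHMR}. Apply this to $q_j-\tilde Pq_j$. For a large fixed $l$, the function $(q_j-\tilde Pq_j)(1-h^l)$ lies in $\tilde M$, has bounded multiplier norm, and is within $c_0$ of $q_j-\tilde Pq_j$ on $\frac12\B^m$. Add to it $\sum_i\Psi_i\tilde w_{ij}$, where $\tilde w_{ij}$ is a Taylor polynomial of $w_{ij}$ of degree $O(n)$, chosen so that this sum is within $c_0$ of $\tilde Pq_j$ on $\frac12\B^m$. We obtain multipliers $F_j$ with
\begin{equation}\label{E:F}
\|F_j\|_\M\lesssim1,\quad|\tilde\ell(F_ju)|\lesssim\eta^N\|u\|,\quad|F_j-q_j|\leq2c_0\text{ on }\tfrac12\B^m.
\end{equation}
In particular $|F_j(0)|\lesssim\epsilon_n$, by (\ref{E:tilde}).

By Leech's theorem for $H_1$ \cite{BTV}, each $g\in\M$ can be written $g(0)+\sum z_ig_i$ with $\|g_i\|_\M\leq2\|g\|_\M$. The same is true in the norm of $H_1$. Iteration defines $g_w$ for words $w$ in $1,\dots,m$, and gives
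\[
g(z)-g(\zeta)=\sum_i(z_i-\zeta_i)\sum_w\zeta^wg_{wi}(z).
\]
The inner series converges in norm, and is holomorphic in $\zeta$, for $\sum|\zeta_i|<1/2$. Apply this to $F_1,\dots,F_m$, and let $\Delta(z,\zeta)$ be the determinant of the resulting coefficient matrix. Define
\[
\Lambda(u)=\frac1{(2\pi i)^m}\int_{|\zeta_j|=s_j}\frac{u(\zeta)\,\tilde\ell(\Delta(\cdot,\zeta))}{F_1(\zeta)\cdots F_m(\zeta)}\,d\zeta.
\]
By (\ref{E:F}) and the multidimensional Rouch\'e principle \cite{Ts}, the $F_j$ have at most $R=R_d^m$ common zeros in the polydisk, counted with multiplicity, and the integral is the sum of the local residues. Hence the functionals $\Lambda(g\,\cdot)$, $g\in\M$, span a space of dimension at most $R$. We claim that
\begin{equation}\label{E:Lambda}
\|\Lambda-\tilde\ell\|\lesssim\epsilon_n,\qquad\|\Lambda|_{\tilde M}\|\lesssim\eta^N.
\end{equation}
Replacing $\tilde\ell(\Delta(\cdot,\zeta))$ by $\Delta(0,\zeta)$, and $F_j$ by $F_j-F_j(0)$, changes $\Lambda(u)$ by $\lesssim\epsilon_n\|u\|$. The new integral equals $u(0)$ by the transformation law for residues. This proves the first estimate. For the second, Cramer's rule gives
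\[
u(\zeta)\Delta(z,\zeta)=u(z)\Delta(z,\zeta)-\sum_j(F_j(z)-F_j(\zeta))v_j(z,\zeta),
\]
where $v_j$ is holomorphic in $\zeta$ and $\|v_j(\cdot,\zeta)\|\lesssim\|u\|$. Apply $\tilde\ell$ in $z$. The first term vanishes if $u\in\tilde M$. The terms with $F_j(z)$ are controlled by (\ref{E:F}), and those with $F_j(\zeta)$ have no residues. This proves (\ref{E:Lambda}).

Put $\Lambda'=\|K_y\|\Lambda\circ U_y$, so that $\|\Lambda'-\ell_y\|\lesssim a^n$. The subspace
\[
Y_n=\{u:\Lambda'(gS^nu)=0\text{ for all }g\in\M\}
\]
has codimension at most $R$. Let $p$ be a polynomial. On $H/M_-$, where $T$ is invertible, the operator $T^{-n}M_pT^n$ commutes with $M_{z_j}=T^{-n}M_{z_j\circ\varphi_n}T^n$. By commutant lifting \cite{BTV}, it is induced by some $g\in\M$ with $\|g\|_\M\leq C_pA^n$. Thus $S^n(pu)-gS^nu\in M_-$. For unit vectors $u\in Y_n$, (\ref{E:Lambda}) now gives
\[
|\ell_x(pu)|=|\ell_y(S^n(pu))|\lesssim\eta^n+\|T\|^n\eta^{Bn}A^nb^{-n}.
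\]
For large $B$ the right side is $O(\eta^n)$. For small $\theta$ this proves (\ref{E:goal}).
\end{proof}

\section{Spectra}\label{S:spectra}
We can now turn a spectral gap into a geometric statement.

\begin{thm}\label{T:gap}
Under the assumptions of Section~\ref{S:gap}, some iterate of $\varphi$ maps a $k$-dimensional slice biholomorphically onto itself. In setting {\upshape(S)}, $\varphi$ is split, $V$ is its slice $W$, and $M_-$ contains every function in $H$ vanishing to order $R$ on $W$.
\end{thm}
\begin{proof}
By Theorem~\ref{T:rank}, the kernel of the form $\ell_x(pq)$ is an ideal of $\C[z]$ whose quotient $\mathcal A_x$ has dimension at most $R$. Every functional on $\mathcal A_x$ has the form $\ell_x(q\,\cdot)$. In particular, evaluation at any zero of the ideal is bounded on $H$ and annihilates $M_-$ and $\sigma_j-\sigma_j(x)$. So these zeros lie in $V\cap\sigma^{-1}(\sigma(x))$, and $\ell_x$ is a combination of derivatives of order less than $R$ at these points. We may therefore regard $\mathcal A_x$ as a quotient of the algebra of all holomorphic functions on $\B^m$. Since $H=M_-+TH$ and $\ell_{\varphi(x)}=\ell_x\circ T$, composition with $\varphi$ induces an isomorphism $\mathcal A_{\varphi(x)}\to\mathcal A_x$.

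\emph{Step 1: the supports vary holomorphically.} Let $R_0\geq1$ be the largest dimension of $\mathcal A_x$. It is attained on the complement $U$ of a proper analytic set. For $x\in U$ and holomorphic $g$, let $t_g(x)$ be the trace of multiplication by $g$ on $\mathcal A_x$. Then $t_g(x)=\int g\,d\pi_x$, where $\pi_x$ is a sum of $R_0$ unit point masses. Locally on $U$ we can choose a fixed basis of polynomials $p_i$, and
\[
t_g(x)=\operatorname{tr}\bigl([\ell_x(p_ip_j)]^{-1}[\ell_x(gp_ip_j)]\bigr).
\]
For polynomial $g$ this function is holomorphic and bounded, so it extends to $\B^m$.

A sum of $R_0$ unit masses is determined by its holomorphic moments. By compactness, $\pi_x$ extends continuously to all $x\in\B^m$, with atoms in the closed ball. For $|\zeta|=1$, the maximum of $|\langle y,\zeta\rangle|$ over the atoms $y$ is plurisubharmonic in $x$ and less than $1$ on $U$. It is therefore less than $1$ everywhere. So the atoms always lie in $V\cap\sigma^{-1}(\sigma(x))$, the function $t_g$ is holomorphic for every holomorphic $g$, and $\pi_{\varphi(x)}=\varphi_*\pi_x$.

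Each $y\in V$ is an atom of $\pi_y$. To see this, let $l$ be linear and put $q_x=\prod(l-l(w))$, the product being over the atoms $w$ of $\pi_x$ with multiplicity. By the Cayley-Hamilton theorem, $\ell_x(q_x)=0$ on $U$, and hence everywhere. As $\ell_y$ is evaluation at $y$, we get $q_y(y)=0$ for every $l$, which proves the assertion.

\emph{Step 2: $\sigma:V\to\B^k$ is proper and onto.} It is onto because $\sigma(V)$ contains $\sigma(\B^m)$ and is invariant under $\tau^{-1}$. Let $p$ be a polynomial. By Lemma~\ref{L:V}, $p\circ(\varphi_n|_V)^{-1}$ extends to a holomorphic function $g_n$ on $\B^m$. Then $t_p=t_{g_n}\circ\varphi_n$ and $|t_{g_n}|\leq R_0\|p\|_\infty$. The Schwarz lemma and (\ref{E:dist}) give
\begin{equation}\label{E:trace}
|t_p(x)-t_p(\tilde x)|\leq C_p\dist(\sigma(x),\sigma(\tilde x)).
\end{equation}
Suppose $y_i\in V$ and $\sigma(y_i)\to w\in\B^k$. Choose $n,x$ with $\tau^n(w)=\sigma(x)$. By (\ref{E:trace}), $\pi_{\varphi_n(y_i)}\to\pi_x$. So a subsequence of $\varphi_n(y_i)$ converges to an atom of $\pi_x$, and the corresponding $y_i$ converge in $V$. This proves properness.

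\emph{Step 3: the slice.} The fibers of $\sigma|_V$ are compact analytic subsets of the ball, so they are finite. Hence $V$ has components of dimension $k$, and each of these is mapped onto $\B^k$. There are thus finitely many of them, and $\varphi$ permutes them. Let $W$ be one, with $\varphi_n(W)=W$.

By Lemma~\ref{L:V}, $\sigma|_W$ may be regarded as a proper self-map of $\B^k$. If $k\geq2$, it is biholomorphic by Alexander's theorem \cite[Theorem 15.4.2]{Ru}. If $k=1$, it is a finite Blaschke product. Its critical values form a finite set invariant under the hyperbolic automorphism $\tau^n$. So there are none, and again $\sigma|_W$ is biholomorphic. Thus $(\sigma|_W)^{-1}\circ\sigma$ retracts $\B^m$ onto $W$, and $W$ is a slice.

In setting (S), Lemma~\ref{L:split} shows that $\varphi$ is split, and we may assume (\ref{E:normal}). Let $p$ be a polynomial in $z''$ with $p(0)=0$. The atoms $y$ of $\pi_{(z',0)}$ satisfy $|y''|^2<1-|z'|^2$, so $t_p(z',0)\to0$ as $|z'|\to1$. By the maximum principle and (\ref{E:trace}), $t_p$ vanishes identically. So all atoms lie in $W$, and $V=W$. If $u$ vanishes to order $R$ on $W$, then $\ell_x(u)=0$ for all $x$, that is, $Pu=0$.
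\end{proof}

To state the main theorem, suppose that $\varphi$ is split. Let $N_d\subset H_\beta$ be the invariant subspace of functions vanishing to order $d$ on $W$. The spectral radii $r_d$ of $C_\varphi|_{N_d}$ decrease to a limit $r_\infty$. Let $T_d$ be the operator induced on $H_\beta/N_d$. In the coordinates (\ref{E:normal}), this quotient is $\bigoplus_{|\mu|<d}H^2_{k,\beta+|\mu|}$, and
\[
T_d:\sum_{|\mu|<d}f_\mu(z')(z'')^\mu\mapsto\sum_{|\mu|<d}f_\mu(\tau(z'))\varphi''(z)^\mu\pmod{N_d}.
\]
Thus $T_d$ is composition with the automorphism $\tau$, followed by multiplication by a finite block triangular matrix determined by a jet of $\varphi$ along $W$.

\begin{thm}\label{T:main}
Let $\varphi\in\mathcal S_m$ be hyperbolic with dilatation coefficient $\alpha$, and let $C_\varphi$ act on $H^2_{m,\beta}$, where $\beta\geq1$.
\begin{itemize}
\item[(i)] If $\varphi$ is not split, then $\Sp(C_\varphi)=\{|\lambda|\leq\alpha^{-\beta/2}\}$.
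\item[(ii)] If $\varphi$ is split but is not an automorphism, then
\[
\Sp(C_\varphi)=\{|\lambda|\leq r_\infty\}\cup\bigcup_{d\geq1}\{\lambda\in\Sp(T_d):|\lambda|>r_d\}.
\]
\item[(iii)] If $\varphi$ is an automorphism, then $\Sp(C_\varphi)=\{\alpha^{\beta/2}\leq|\lambda|\leq\alpha^{-\beta/2}\}$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem~\ref{T:jury} the spectral radius is $\alpha^{-\beta/2}$. If a point of modulus $r\in(0,\alpha^{-\beta/2})$ is outside the spectrum, then by Lemma~\ref{L:circular} so is the whole circle, and Theorem~\ref{T:gap} applies. Since the spectrum is closed, this proves (i).

In case (ii), such a circle gives $0\neq N_R\subset M_-$. Hence $r>r_R\geq r_\infty$, and there is spectrum inside the circle. It follows that the spectrum contains the closed disk of radius $r_\infty$, even when $r_\infty=0$. If $|\lambda|>r_d$, then $C_\varphi-\lambda$ is invertible on $N_d$, so it is invertible on $H_\beta$ exactly when $T_d-\lambda$ is invertible.

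Case (iii) is classical on the Hardy space \cite[Chapter 7]{CM}. Here such a circle gives $V=\B^m$, so $M_-=0$ and the spectrum is an annulus. Its inner radius comes from Theorem~\ref{T:jury} applied to $\varphi^{-1}$.
\end{proof}

\begin{cor}\label{C:disk}
Let $\varphi$ be any hyperbolic self-map of the unit disk other than an automorphism. Then the spectrum of $C_\varphi$ on $H^2_{1,\beta}$, $\beta\geq1$, is $\{|\lambda|\leq\alpha^{-\beta/2}\}$. In particular, on the Hardy space it is the closed disk of radius $\alpha^{-1/2}$.
\end{cor}
\begin{proof}
The map belongs to $\mathcal S_1$ and has type $1$, so it is not split.
\end{proof}

Gao and Zhou \cite{GZ} find gaps in the spectra of the \emph{generators} of some hyperbolic composition semigroups on the Bergman space. By Corollary~\ref{C:disk}, the operators themselves do not inherit these gaps.

In setting (B), Lemma~\ref{L:circular} and Theorem~\ref{T:gap} give the following.

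\begin{thm}\label{T:general}
Let $\beta=m$ or $\beta\geq m+1$, and let $\varphi$ be any hyperbolic self-map of $\B^m$, of type $k$, for which $C_\varphi$ is bounded on $H^2_{m,\beta}$. Then the spectrum of $C_\varphi$ is a closed disk centered at $0$, unless some iterate of $\varphi$ maps a $k$-dimensional slice biholomorphically onto itself.
\end{thm}

We finish with two examples on $\B^2$, written in the Siegel half-space $\{h>0\}$, where $h(w)=\operatorname{Re}w_1-|w_2|^2$. Let $0<\alpha,c<1$. The linear fractional map $(\alpha^{-1}w_1,c\alpha^{-1/2}w_2)$ is split. Its spectrum on the Hardy space consists of $0$ and the annuli $c^j\alpha\leq|\lambda|\leq c^j/\alpha$, $j\geq0$ \cite{JC,BC}. So split maps cannot be included in Theorem~\ref{T:main}(i). Adding a quadratic term shows that the radius in Theorem~\ref{T:general} is not determined by $\alpha$.

\begin{prop}
Let $\beta\geq3$, and let $\varphi$ be the self-map of $\B^2$ conjugate to
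\[
\tilde\varphi(w)=\bigl(\alpha^{-1}(w_1+(1-c^2)w_2^2),\ c\alpha^{-1/2}w_2\bigr).
\]
Then $\varphi$ is hyperbolic with dilatation coefficient $\alpha$, and $C_\varphi$ is bounded on $H^2_{2,\beta}$, but its spectral radius is at least $c^{-1/2}\alpha^{-\beta/2}$.
\end{prop}
\begin{proof}
We have $h\circ\tilde\varphi=\alpha^{-1}(h+2(1-c^2)(\operatorname{Re}w_2)^2)\geq h$, so $\tilde\varphi$ is a self-map. Its restriction to $w_2=0$ shows that it is hyperbolic with coefficient $\alpha$. In these coordinates the squared norm is a multiple of $\int|f|^2|1+w_1|^{-2\beta}h^{\beta-3}dV$. The map $\tilde\varphi$ is injective with constant Jacobian, and it increases $|1+w_1|$ by at most a bounded factor. A change of variables therefore shows that $C_\varphi$ is bounded.

For real $t$, the functions $(1+w_1)^\beta(1+w_1-it)^{-\beta}$ all have the same norm. Apply $C_\varphi$, translate $w_1$ by $i\alpha t$, and let $t\to\infty$. Fatou's lemma and a dilation give
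\[
\|C_\varphi\|^2\geq C^{-1}\alpha^{-\beta}\int|1+w_1+(1-c^2)w_2^2|^{-2\beta}h^{\beta-3}dV.
\]
With $w_2=x+iy$, the real part of $w_1+(1-c^2)w_2^2$ is $h+(2-c^2)x^2+c^2y^2$. So the integral is a constant multiple of $c^{-1}(2-c^2)^{-1/2}$. The constants depend only on $\beta$, and the $n$th iterate is obtained by replacing $(\alpha,c)$ with $(\alpha^n,c^n)$. The result follows on taking $n$th roots.
\end{proof}

For split maps, Theorem~\ref{T:main}(ii) is a reduction rather than a closed formula, since we have not evaluated $r_\infty$ or $\Sp(T_d)$ in general. The number $r_\infty$ plays the role that the essential spectral radius plays for maps with an attracting interior fixed point \cite[Chapter 7]{CM}.

\begin{ques}
For a split map $\varphi\in\mathcal S_m$, can $r_\infty$ be computed from the backward orbits of $\varphi$ outside $W$?
\end{ques}

\end{document}
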